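\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\partial}

\title{\bf Irreducible Super Killing Tensors in Flat Superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superconformal Killing tensors of Howe and Lindstr\"om are studied in all flat superspaces with spacetime dimension $D\geq3$. When a superconformal algebra exists, every such tensor is a polynomial in superconformal Killing vectors. In all other cases the algebra of these tensors is shown not to be finitely generated, and the polynomials in Killing vectors account asymptotically for at most half of its dimension. For $D=10$, $N=1$ the tensors of every rank are classified. Irreducible ones occur there already at rank two and are given explicitly.
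\end{abstract}

\tableofcontents

\section{Introduction}

A conformal Killing tensor (CKT) of rank $n$ is a symmetric traceless tensor for which
\begin{equation}
K=K^{a_1\ldots a_n}p_{a_1}\cdots p_{a_n}
\label{K}
\end{equation}
is constant along null geodesics with momentum $p$. In flat spacetime of dimension $D\geq3$ these tensors are polynomial in $x$ and form the irreducible representation of $\so(D+2)$ whose tableau has two rows of length $n$ \cite{Eastwood}. All of them are \emph{reducible}, by which we shall always mean that they are polynomials in the tensors of rank one.

Superconformal Killing tensors (SCKTs) were defined by Howe and Lindstr\"om \cite{HL}, who identified them with conserved charges of the Brink--Schwarz superparticle \cite{BS}. They worked out the $\theta$-components in flat superspace for $D=3,4,5,6$, and described the solutions for $D=3,4,6$ as tensors on super-twistor space. For $D=10$ they obtained examples, and noticed a pattern in the components which they left unproved. They also suggested that the reducibility of Killing tensors in spaces of constant curvature should carry over to superspace. SCKTs have since been related to higher symmetries of supermultiplets, in flat superspace \cite{HL2} and in supergravity backgrounds \cite{KR,KLRT}; for the twistor description of higher charges of massless particles see \cite{Townsend,Uvarov}. This work concerns superspaces on \emph{Nahm's list} \cite{Nahm},
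\begin{equation}
D=3,4,\ \text{any } N;\qquad D=5,\ N=1;\qquad D=6,\ (N,0),
\label{nahm}
\end{equation}
for which there is a superconformal algebra. Outside this list the classification results known to us are for rank one, that is, for superconformal Killing vectors (SCKVs). These reduce to super-Poincar\'e transformations, dilatations and R-symmetries \cite{AS,HL}.

In this article we shall treat all ranks and all flat superspaces with $D\geq3$. Let $\cA=\bigoplus_n\cA_n$ be the algebra of SCKTs, graded by rank, and let $q>0$ be the number of odd coordinates. We shall prove the following.
\begin{itemize}
\item[(A)] For the superspaces \eqref{nahm} every SCKT is reducible, and $\cA_n$ has the content \eqref{B}.
\item[(B)] For every other flat superspace $\cA$ is not finitely generated. As $n\to\infty$, $\dim\cA_n$ is asymptotic to $2^{q/2}$ times the number of CKTs of rank $n$, and the reducible tensors form a subspace of dimension at most $(\frac12+o(1))\dim\cA_n$.
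\item[(C)] For $D=10$, $N=1$, the Lorentz representations and dilatation weights in $\cA_n$ are given for every $n$ by \eqref{main}. In particular $\dim\cA_n=72,\ 2592,\ 61542$ for $n=1,2,3$, and $\cA_2$ contains a $144$-dimensional multiplet of irreducible tensors.
\end{itemize}
Thus reducibility of SCKTs in flat superspace holds exactly on Nahm's list. For $D=3,4,6$ statement (A) is implicit in the super-twistor description of \cite{HL}, and what we add is a uniform proof which includes $D=5$. The main results are (B) and (C). We shall also prove the ten-dimensional pattern of components observed in \cite{HL}.

In section 2 we solve the SCKT constraint at fixed momentum. In section 3 we find all candidates for the lowest term of the $\theta$-expansion, and in section 4 we reduce the full constraint to a single nilpotency condition. The three statements are derived in section 5, and section 6 contains some concluding remarks. A few low-lying representations in $D=10$ are dealt with in an appendix.

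\section{Killing tensors and superparticles}

We work over $\C$. Flat superspace has coordinates $x\in V=\C^D$ and $\theta\in S$, where $S$ is a $q$-dimensional sum of spinor representations of $G=Spin(D)$. The index $\alpha$ includes any R-symmetry index. There are symmetric matrices $\Gamma^a_{\alpha\beta}$ and $\tilde\Gamma^{a\,\alpha\beta}$ with $\Gamma^a\tilde\Gamma^b+\Gamma^b\tilde\Gamma^a=2\eta^{ab}$. We write $\slashed v$ for either $v\cdot\Gamma$ or $v\cdot\tilde\Gamma$, as the indices require, and $\Gamma(\theta,\theta')^a=\theta\Gamma^a\theta'$. The Lorentz generators act by
\begin{equation}
M_{v,u}\,x=(u\cdot x)v-(v\cdot x)u,\qquad M_{v,u}\,\theta=\tfrac14[\slashed v,\slashed u]\theta .
\end{equation}
After a rescaling of $\theta$ which removes factors of $i$, the odd covariant derivative is $D_\alpha=\del_\alpha+(\Gamma^a\theta)_\alpha\del_a$.

We regard a symmetric traceless tensor superfield as a function $K(x,\theta,p)$ on the cone $p^2=0$, as in \eqref{K}. The defining constraint of \cite{HL} says that $D_\alpha K=(\slashed p\Lambda)_\alpha$ on the cone, for some $\Lambda$ polynomial in $p$. This is equivalent to kappa-invariance,
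\begin{equation}
\slashed p^{\alpha\beta}D_\beta K=0\qquad\text{on } p^2=0,
\label{sckt}
\end{equation}
because the polynomial identity $\slashed pDK=p^2\Lambda$ is equivalent to $DK=\slashed p\Lambda$. The solutions form the algebra $\cA$. We count both even and odd solutions; the latter, like the supersymmetry charges $\slashed p\theta$, come with odd parameters.

Applying $D_\alpha$ to \eqref{sckt} gives $p\cdot\del K=0$. Every coefficient in the $\theta$-expansion is therefore a CKT, and $K$ is a polynomial. The constraint is homogeneous with respect to the rank $n$ and also with respect to the dilatation weight
\begin{equation}
w=n-\deg_x-\tfrac12\deg_\theta .
\end{equation}
Translations have $w=1$ and conformal boosts have $w=-1$.

The solutions of \eqref{sckt} are functions on the space of scaled super light rays \cite{Witten}, and at fixed momentum they are described by light-cone variables. Choose null vectors $p_0,p_1$ with $p_0\cdot p_1=1$, and let $W$ be their orthogonal complement. Then $S=S_0\oplus S_1$ with $S_j=\ker\slashed p_j$, and we write $\theta=\theta_0+\zeta$ accordingly. One has $\Gamma(S_j,S_j)\subset\C p_j$ and $\Gamma(S_0,S_1)\subset W$, and $\langle\zeta,\zeta'\rangle=\zeta\slashed p_0\zeta'$ is a non-degenerate symmetric form on $S_1$. Put
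\begin{equation}
\Delta=p_0\cdot x,\qquad y=x_W-\Gamma(\theta_0,\zeta)\in W .
\end{equation}
In the coordinates $(p_1\cdot x,\Delta,y,\theta_0,\zeta)$, equation \eqref{sckt} at $p=p_0$ says precisely that $K$ is independent of $p_1\cdot x$ and $\theta_0$. The solutions at $p_0$ thus form the algebra
\begin{equation}
\cY=R[y,\Delta],
\end{equation}
where $R=\bigoplus_k\Lambda^k$ is the Grassmann algebra on the $q/2$ components of $\zeta$.

The stabiliser of $p_0$ in $G$ is $H\ltimes U$, where $H=Spin(W)$ acts linearly on $y$ and $\zeta$, and $U$ is generated by the null rotations $M_{u,p_0}$, $u\in W$. Such a generator leaves $\Delta$ and $\zeta$ alone, shifts $x_W$ by $\Delta u$ and shifts $\theta_0$ by $\frac12\slashed u\slashed p_0\zeta$. Hence
\begin{equation}
\delta y=(\Delta+s)u,\qquad v\cdot su:=\tfrac12\,\zeta\slashed p_0\slashed v\slashed u\zeta=\langle\zeta,M_{v,u}\zeta\rangle\quad(v\in W).
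\label{null}
\end{equation}
The antisymmetric matrix $s$ is the transverse spin of the superparticle.

Now $G$ is transitive on the cone minus its vertex, and regular functions extend over the vertex because the cone is normal. Consequently $\cA$ is an algebraically induced representation,
\begin{equation}
\cA=\operatorname{Ind}_{H\ltimes U}^{G}\cY ,
\label{ind}
\end{equation}
with evaluation at the identity given by restriction to $p=p_0$.

\section{Components of superconformal Killing tensors}

The term of lowest order in $\theta$ in an SCKT, which we shall call its leading term, satisfies
\begin{equation}
p\cdot\del K=0,\qquad \slashed p^{\alpha\beta}\del_\beta K=0\qquad\text{on }p^2=0 .
\label{lead}
\end{equation}
Let $\cB$ be the algebra of all solutions of \eqref{lead}. The leading terms span a subalgebra $\gr\cA\subset\cB$, which is isomorphic to $\cA$ as a Lorentz representation graded by $n$ and $w$. The argument of section 2 applies to $\cB$ as well, with $y=x_W$ and with $s$ omitted from \eqref{null}.

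We claim that the conformal algebra $\so(D+2)$ acts on $\cB$ by derivations, whether or not it acts on $\cA$, and that
\begin{equation}
\cB_n=\bigoplus_{k=0}^{q/2}\ \bigoplus_{\mu\subset\Lambda^k}\hat V\big(n-\tfrac k2,\,n-\tfrac k2,\,\mu\big).
\label{B}
\end{equation}
Here $\mu=(\mu_1,\mu_2,\ldots)$ runs, with multiplicity, over the highest weights of $H$ in $\Lambda^k$, written in orthogonal coordinates, and $\hat V$ is the irreducible representation of $\so(D+2)$ with the indicated highest weight. Terms with $n-\frac k2<|\mu_1|$ are omitted. For $D=3$ the label $\mu$ is empty and we read $\mu_1=0$.

To see this, let $\cO^\circ$ be the space of pairs $(x,p)$, with $p\neq0$ null, modulo shifts of $x$ along $p$. Then $\cB$ is the space of sections over $\cO^\circ$ of the bundle of Grassmann algebras on $(S/\ker\slashed p)^*$. The conformal charges embed $\cO^\circ$ as an open subset in the manifold $\cO$ of non-zero bivectors of $\C^{D+2}$ that span totally null two-planes. The complement corresponds to planes orthogonal to the point at infinity. These form a family of dimension $2D-5$ among the $(2D-3)$-dimensional family of all null two-planes, so the complement has codimension two.

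The group $Spin(D+2)$ is transitive on $\cO$, and the stabiliser of $(0,p_0)$ is $(SL(2)\times H)\ltimes\hat U$ with $\hat U$ unipotent. Letting $SL(2)$ and $\hat U$ act trivially on $R$, we obtain a homogeneous bundle of algebras on $\cO$. Over $\cO^\circ$ it coincides with the previous bundle. Indeed the Poincar\'e group is transitive on $\cO^\circ$, and its stabiliser, which is generated by $H$, $U$ and the translations along $p_0$, acts on both fibres through $H$. The dilatations agree too: a dilatation followed by the Lorentz boost that restores $p_0$ lies in $SL(2)$, and it also leaves $\zeta$ unchanged. Since sections extend across codimension two, $\cB$ is the space of sections of the homogeneous bundle over all of $\cO$.

We now use Frobenius reciprocity \cite{GW}. The largest quotient of $\hat V(m',m,\mu)$ on which $\hat U$ acts trivially is the representation of $SL(2)\times H$ with spin $\frac12(m'-m)$ and highest weight $\mu$. So $\hat V(m',m,\mu)$ occurs only for $m'=m$, and then as often as $\mu$ occurs in $R$. Finally, the rescaling $(p,\theta)\to(t^2p,\theta/t)$ followed by the boost that restores $p_0$ leaves $\zeta$ unchanged. The rescaling is therefore right multiplication by a boost, and it acts on $\hat V(m,m,\mu)$ as $t^{2m}$. This gives $2m=2n-k$ and proves \eqref{B}.

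The $\so(D+2)$ highest-weight vectors in \eqref{B} are independent of $x$. Each is determined by its rank $n$ and its value $r\in R$ at $p_0$, which is a highest-weight vector of $H$. We denote it by $(r,n)$, so that
\begin{equation}
(r,n)(r',n')=(rr',n+n').
\label{prod}
\end{equation}
For functions independent of $x$, equations \eqref{sckt} and \eqref{lead} coincide. The $x$-independent SCKTs of order $\theta^k$ therefore fill the Lorentz representations
\begin{equation}
\big(n-\tfrac k2,\,\mu\big),\qquad \mu\subset\Lambda^k,\quad n-\tfrac k2\geq|\mu_1| .
\label{comp}
\end{equation}
These correspond to the independent $\theta$-components considered in \cite{HL}.

\section{Highest-weight tensors}

In this section $D\geq5$. We order the Lorentz weights so that $p_1$ is the highest-weight vector of $V$, and we let $u$ be the highest-weight vector of $W$, which is null. For a dominant weight $\lambda=(\lambda_1,\lambda_2,\ldots)$ of $G$ put
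\begin{equation}
\ell=\lambda_1-\lambda_2,\qquad e=\big((\Delta+s)u\big)\cdot\del_y,\qquad e_0=\Delta\,u\cdot\del_y .
\end{equation}
We claim that restriction to $p_0$ identifies the Lorentz highest-weight vectors of weight $\lambda$ in $\cA$ with the $H$ highest-weight vectors $\phi\in\cY$ of weight $(\lambda_2,\lambda_3,\ldots)$ that satisfy
\begin{equation}
e^{\ell+1}\phi=0 .
\label{nil}
\end{equation}
The same holds for $\cB$ with $e_0$ in place of $e$.

This is an instance of the method of indicator systems \cite{Zh}. By \eqref{ind}, $G$-maps from the irreducible representation $V_\lambda$ to $\cA$ are the same as $(H\ltimes U)$-maps $V_\lambda\to\cY$. By the standard presentation \cite[\S21.4]{Hum}, $V_\lambda$ is generated from its highest-weight vector by the lowering operators, subject to one relation for each simple root. The relations for the simple roots of $H$ say that this vector generates an irreducible representation of $H$. The remaining one says that it is annihilated by $(M_{u,p_0})^{\ell+1}$, and by \eqref{null} this is \eqref{nil}.

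We may take $\phi$ to be homogeneous in $y$ and in $\rho:=\deg_\Delta+\frac12\deg_\zeta$. The boost which multiplies $p_0$ by $t$ divides $\Delta$ by $t$ and $\zeta$ by $t^{1/2}$. It follows that
\begin{equation}
n=\lambda_1+\rho,\qquad w=\lambda_1-\deg_y\phi .
\label{deg}
\end{equation}

\subsection{Restriction to a line}

Let $\bar u$ be the lowest-weight vector of $W$, with $u\cdot\bar u=1$. Let $v_i$, $i=1,\ldots,D-4$, be an orthonormal basis of the orthogonal complement $W'$ of $u,\bar u$ in $W$. We call the first component of an $H$-weight the \emph{charge}. The generators $M_i=M_{v_i,u}$ raise the charge by one and annihilate $\phi$. Put
\begin{equation}
a=u\cdot y,\qquad b=\tfrac12y^2 .
\end{equation}
The group generated by the $M_i$ and the charge carries the line $y=\bar u+bu$ onto the region $a\neq0$. So $\phi$ is determined by its restriction to this line, which is a $Spin(W')$ highest-weight vector in $R[b,\Delta]$. Conversely, a term $b^jr$ on the line, with $r\in R$ of charge $c$, extends to the $M_i$-invariant function
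\begin{equation}
a^{\lambda_2-c}\,b^j\exp(y^iM_i/a)\,r
\label{ext}
\end{equation}
of charge $\lambda_2$, where the $M_i$ in the exponent act on $R$. We call a function on the line \emph{admissible} if its extension is a polynomial. We shall use two facts.
\begin{itemize}
\item[(i)] If $r$ lies in an irreducible representation of $H$ with $\mu_1\leq\lambda_2$, then $b^jr$ is admissible. This is because the exponential series stops at order $\mu_1-c$ or earlier.
\item[(ii)] If $b^jr\neq0$ is admissible, then $\lambda_2\geq|c|$. Since $b$ is prime to $a$, the last non-zero term of the series must have order at most $\lambda_2-c$. When $c<0$ this order is at least $-2c$, since $M_1$ belongs to an $\mathfrak{sl}(2)$ whose Cartan element is twice the charge.
\end{itemize}

On the line, \eqref{ext} shows that $\del/\del y^i$ may be replaced by $M_i$ acting on $R$. Therefore $e_0=\Delta\del_b$ and
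\begin{equation}
e=(\Delta+\sigma)\del_b+X,\qquad \sigma=\bar u\cdot su,\qquad X=\sum_i\omega_iM_i,\qquad \omega_i=v_i\cdot su .
\label{eline}
\end{equation}
Here $X$ is an even derivation of $R$ which raises both the charge and the degree by two. It is determined by the quartic
\begin{equation}
\tau=\tfrac14(su)^2=\tfrac14\sum_i\omega_i^2 .
\end{equation}
To make this explicit, split the components of $\zeta$ into $\chi_A$ of charge $\frac12$ and $\eta^A$ of charge $-\frac12$, where $A=1,\ldots,h$ and $h=q/4$. Choose them so that $\sigma=\chi_A\eta^A$; up to a common factor the two sets are then dual with respect to $\langle\,,\rangle$. The $\omega_i$ and $\tau$ involve $\chi$ only. Since $\omega_i=\langle\zeta,M_i\zeta\rangle$, $M_i\eta^A$ is a fixed multiple of $\del\omega_i/\del\chi_A$, and so $X\eta^A$ is a fixed multiple of $\del\tau/\del\chi_A$. The factor follows from $e(y\cdot su)=(su)^2$, which on the line reads $X\sigma=4\tau$. We conclude that
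\begin{equation}
X\chi_A=0,\qquad X\eta^A=\frac{\del\tau}{\del\chi_A},\qquad X\sigma=4\tau .
\label{X}
\end{equation}

\subsection{The quartic obstruction}

The vanishing of $\tau$ means that $s^2$ is proportional to the unit matrix. This is the classical counterpart of the known condition for a massless representation of the Poincar\'e group to be conformal \cite{Siegel,AL}. We shall need the following statement: \emph{outside Nahm's list the $h$ cubics $\del\tau/\del\chi_A$ are linearly independent, and in particular $\tau\neq0$.}

Let $\Omega_i$ be the antisymmetric $h\times h$ matrix of $\omega_i$. By \eqref{null} it is invertible, and $\gamma_i:=\Omega_1^{-1}\Omega_i$ is the restriction of $\slashed v_1\slashed v_i$ to the subspace of $S_1$ with coordinates $\chi$. Thus $\gamma_1=1$, while the other $\gamma_i$ anticommute and square to $-1$. The four-form corresponding to $\tau$ is proportional to
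\[
\sum_i\big(\Omega_{iAB}\Omega_{iCD}+\Omega_{iAC}\Omega_{iDB}+\Omega_{iAD}\Omega_{iBC}\big),
\]
and its contraction with $(\Omega_1^{-1})^{BA}$ is
\begin{equation}
\Omega_1\sum_i\big(\gamma_i\tr\gamma_i-2\gamma_i^2\big)=\Omega_1\Big(h+2D-12+\sum_{i>1}\gamma_i\tr\gamma_i\Big).
\label{contr}
\end{equation}
A linear relation among the cubics would give a vector in the kernel of this matrix. For $D\geq7$ the traces vanish and the bracket is a positive number. For $D=5$ it equals $h-2$, where $h=2N$. For $D=6$, $\gamma_2=\pm i$ on the two chiralities. If these have dimensions $h_\pm$, the bracket equals $2h_\mp$ on them. So \eqref{contr} is invertible except in the cases \eqref{nahm}, as required.

\section{SCKTs in flat superspaces}

\subsection*{$D=3,4,5,6$ with superconformal symmetry}

We first show that for the superspaces \eqref{nahm} the algebra $\cB$ is generated by $\cB_1$. Since $\so(D+2)$ acts by derivations, it is enough to write each highest-weight vector $(r,n)$ in terms of those of rank one, using \eqref{prod}.

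For $D=3$, $r$ may be taken to be a monomial of degree $k\leq2n$. It is a product of $n$ monomials of degree at most two.

For $D=4$, $\zeta$ consists of $N$ variables $\zeta_+$ and $N$ variables $\zeta_-$ with helicities $\pm\frac12$. For a monomial of degree $i$ in $\zeta_+$ and $j$ in $\zeta_-$, the condition in \eqref{B} is $n\geq\max(i,j)$. The monomial is then a product of $n$ factors of the form $1$, $\zeta_+$, $\zeta_-$ or $\zeta_+\zeta_-$.

For $D=5$, $N=1$ and for $D=6$, $(N,0)$, the group $H$ acts through $SL(2)$, and $\zeta$ consists of $2N$ doublets $(\zeta_{1I},\zeta_{2I})$. We apply the first fundamental theorem for $SL(2)$ \cite{GW} to tensor powers and then antisymmetrise. This shows that the highest-weight vectors in $R$ are generated by the $\zeta_{1I}$ and the singlets $\zeta_{1I}\zeta_{2J}-\zeta_{2I}\zeta_{1J}$. A product of $i$ of the former and $j$ of the latter has $\frac k2+\mu_1=i+j$. So $n\geq i+j$, and $(r,n)$ factorises again.

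In each case $\cB_1$ consists of $\so(D+2)$, of $2q$ odd elements, and of the $H$-singlets in $\Lambda^2$. The numbers of singlets in the three cases above are $\frac12N(N-1)$, $N^2$ and $N(2N+1)$. On the other hand the SCKVs are known \cite{AS,HL} to include $\mathfrak{osp}(N|4)$, $\mathfrak{pgl}(4|N)$, $F(4)$ and $\mathfrak{osp}(8|2N)$ for $D=3,4,5,6$ respectively. (For $N\neq4$, $\mathfrak{pgl}(4|N)\cong\mathfrak{sl}(4|N)$; for $N=4$ it contains the $U(1)_Y$ generator.) Comparing dimensions gives $\gr\cA_1=\cB_1$.

A non-zero polynomial in leading terms, homogeneous in $\theta$, is the leading term of the same polynomial in the corresponding SCKVs. The leading terms of reducible tensors therefore exhaust $\cB$. Since $\gr\cA\subset\cB$ and each $\cB_n$ is finite-dimensional, this proves (A).

\subsection*{Superspaces outside Nahm's list}

Here $D\geq5$ and $\tau\neq0$. Consider $\phi=b^m$, $m\geq1$, with $\lambda=(\ell,0,\ldots,0)$. By \eqref{deg} it has $n=\ell$ and $w=\ell-2m$. We have
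\begin{equation}
\exp(te)\,b^m=\big(b+t(a\Delta+y\cdot su)+2t^2\tau\big)^m .
\end{equation}
The coefficient of $t^{m+1}$ is non-zero, because its highest term in $\Delta$ is $2m(a\Delta)^{m-1}\tau$. On the other hand $\tau^{h+1}=0$, so the degree in $t$ is at most $m+h$. Thus $b^m$ does not define an SCKT for $\ell=m$, but it does for $\ell=m+h$. In other words, no power of a null conformal boost can be completed to an SCKT, while every power can be completed after multiplication by the fixed factor $(p_1\cdot p)^h$.

Now grade $\cA$ by $\nu=n+w\in\frac12\mathbb Z$. The dilatation weights in $\hat V(m,m,\mu)$ are at least $-m$, so by \eqref{B} we have $\nu\geq\frac k2$ on the terms of order $\theta^k$ in $\cB$. Hence $\nu\geq0$. The part of $\cB_m$ with $\nu=0$ is the lowest dilatation eigenspace of $\hat V(m,m,0)$, which is the Lorentz representation $(m,0,\ldots,0)$. By \eqref{deg}, a highest-weight vector of $\cA_m$ with these labels has $\rho=0$ and is an $H$-invariant of degree $2m$ in $y$. It is therefore a multiple of $b^m$ with $\ell=m$, and we have just excluded this for $m\geq1$. So the only SCKTs with $\nu=0$ are the constants.

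If $\cA$ were finitely generated, it would then have finitely many homogeneous generators with $\nu>0$, and each eigenspace of $\nu$ would be finite-dimensional. But the tensors defined by $b^m$ with $\ell=m+h$ have different ranks and all have $\nu=2h$. Hence $\cA$ is not finitely generated.

Next we estimate $\dim\cA_n$. Suppose that $e_0^{\ell+1}\phi=0$, so that $\phi$ has degree at most $\ell$ in $b$ on the line. In a power of \eqref{eline} acting on $\phi$, $\del_b$ can occur at most $\ell$ times. The derivation $X$ can occur at most $h$ times, because $R$ has top degree $2h$. Hence $e^{\ell+h+1}\phi=0$. The multiplicity of $\lambda+(h,0,\ldots,0)$ in $\cA_{n+h}$ is therefore at least that of $\lambda$ in $\cB_n$. The shifted representation has the larger dimension, so
\begin{equation}
\dim\cB_{n-h}\leq\dim\cA_n\leq\dim\cB_n .
\end{equation}
By Weyl's formula $\dim\hat V(m,m,\mu)$ is a polynomial in $m$ of degree $2D-3$, and its leading coefficient is that of $\dim\hat V(m,m,0)$ times the dimension of the representation $\mu$ of $H$. As $\dim R=2^{q/2}$, we find
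\begin{equation}
\dim\cA_n\sim\dim\cB_n\sim2^{q/2}\dim\hat V(n,n,0).
\label{asy}
\end{equation}

Finally, no SCKV has negative weight. By \eqref{B} the only candidates have $w=-1$, which was excluded above, or are Lorentz spinors with $w=-\frac12$. In the second case $\ell=0$, and by \eqref{deg} and \eqref{ext} $\phi$ restricts to a linear combination of the $\eta^A$. Then $e\phi\neq0$ by \eqref{X} and section 4.2. It follows that \emph{every non-zero SCKT of negative weight is irreducible}.

The weights of $\cB_n$ are symmetric under $w\to-w$. The subspace with $w=0$ is asymptotically negligible. Indeed, for any fixed $J$, multiplication by $(p_1\cdot p)^j(x\cdot p)^{J-j}$, $j=0,\ldots,J$, embeds $J+1$ independent copies of it in $\cB_{n+J}$, and $\dim\cB_{n+J}\sim\dim\cB_n$. So the part of $\cB_n$ with $w\geq0$ has dimension $(\frac12+o(1))\dim\cB_n$. Together with \eqref{asy} this completes the proof of (B).

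\subsection*{$D=10$}

For $N=1$ the variables $\zeta$ form a chiral spinor of $H=Spin(8)$, and the highest weights in $R$ are
\begin{equation}
\begin{gathered}
\Lambda^0,\Lambda^8:\ (0,0,0,0),\qquad \Lambda^1,\Lambda^7:\ (\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad \Lambda^2,\Lambda^6:\ (1,1,0,0),\\
\Lambda^3,\Lambda^5:\ (\tfrac32,\tfrac12,\tfrac12,-\tfrac12),\qquad \Lambda^4:\ (2,0,0,0)\ \text{and}\ (1,1,1,-1).
\end{gathered}
\label{R10}
\end{equation}
The dimensions are $1$, $8$, $28$, $56$ and $35+35$. We write Dynkin labels of $\so(10)$ in square brackets, with the supersymmetry charges spanning $[00001]$. By \eqref{comp}, the $\theta$-components of an SCKT of rank $n$ are
\begin{equation}
\begin{array}{c|l@{\qquad}c|l}
\text{level}&\text{representation}&\text{level}&\text{representation}\\ \hline
0&[n,0,0,0,0]&5&[n-4,1,0,1,0]\\
1&[n-1,0,0,0,1]&6&[n-4,0,1,0,0]\\
2&[n-2,0,1,0,0]&7&[n-4,0,0,0,1]\\
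3&[n-3,1,0,1,0]&8&[n-4,0,0,0,0]\\
4&[n-3,0,0,2,0]+[n-4,2,0,0,0]&&
\end{array}
\end{equation}
where entries with a negative label are omitted. For all $n\geq4$ there are thus two representations at level four and one at each of the other levels, which is the pattern observed in \cite{HL}. For $n=6$ we recover the seven levels listed there, together with two more: the expansion ends at level eight rather than at level $n$.

We now include the dependence on $x$. Put
\[
\varpi_0=[00000],\quad\varpi_1=[00010],\quad\varpi_2=[00100],\quad\varpi_3=[01001],\quad\varpi_4=[02000],
\]
and define
\begin{equation}
\cZ_n=\bigoplus_{k=0}^4\ \bigoplus_{\substack{\ell,i\geq0\\ \ell+i+k=n}}\big(V_{[\ell,i,0,0,0]+\varpi_k}\big)_{w=-\ell-k/2}\ .
\label{Z}
\end{equation}
We claim that, as Lorentz representations graded by $w$,
\begin{equation}
\boxed{\ \cA_n=\cB_n-\cZ_n-\cZ_{n-1}+\big(V_{[0,n,0,0,0]}\big)_{w=0}\qquad(n\geq2),\ }
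\label{main}
\end{equation}
with $\cB_n$ given by \eqref{B} and \eqref{R10}. For $n=1$ a singlet with $w=0$ must be added on the right.

To prove this we fix $\lambda$ and $w$. Let $\cK$ be the space of admissible solutions of \eqref{nil} with these labels, and let $\cK_0$ be the corresponding space for $e_0$. Both are graded by $\rho=n-\lambda_1$, and their graded pieces give the multiplicities in $\cA_n$ and $\cB_n$. On the line write $\phi=\sum_jb^j\phi_j$ with $\phi_j\in R[\Delta]$. By \eqref{deg} and \eqref{ext}, $\phi_j$ has charge $w+\ell+2(j-\ell)$. The space $\cK_0$ is defined by $\phi_j=0$ for $j>\ell$.

We now have $h=4$ and $Spin(W')=SL(4)$, and $\tau$ is a non-zero multiple of $\chi_1\chi_2\chi_3\chi_4$. Since $X$ raises the degree in $\chi$ by three, every term in a power of $e$ that contains $X$ twice vanishes. With $z=\Delta+\sigma$ we have $[X,z]=4\tau$, and hence
\begin{equation}
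e^{\ell+1}=z^{\ell+1}\big(\del_b+(\ell+1)Y\big)\del_b^{\,\ell},\qquad Y=z^{-2}(zX+2\ell\tau).
\end{equation}
Here we have temporarily allowed negative powers of $\Delta$, so that $z$ is invertible. As $Y^2=0$, equation \eqref{nil} is equivalent to
\begin{equation}
\phi_{\ell+1}=-Y\phi_\ell,\qquad \phi_j=0\quad(j>\ell+1).
\label{rec}
\end{equation}

The operator $Y$ commutes with $SL(4)$ and raises the charge by two. By the Lefschetz decomposition, $R$ is a sum of powers of $\sigma$ times traceless tensors of degree $(i,j)$ in $(\chi,\eta)$, with $i+j\leq4$. These tensors form irreducible representations of $SL(4)$. The only equivalences among them come from the $\varepsilon$-tensor, which relates $(0,k)$ to $(4-k,0)$. So $Y\phi_\ell$ vanishes identically, and $\cK=\cK_0$, unless for some $k\in\{0,\ldots,4\}$
\begin{equation}
w=-\ell-\tfrac k2,\qquad \phi_\ell=\sum_{j=0}^{4-k}f_j(\Delta)\,\sigma^j\,\eta^{(k)},\qquad \eta^{(k)}=\eta^1\cdots\eta^k,
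\label{sector}
\end{equation}
where the $\eta^A$ are ordered so that $\eta^{(k)}$ is a highest-weight vector of $SL(4)$.

For $k\geq1$ put $\psi=X\eta^{(k)}$. From \eqref{X} we have $\sigma X\eta^A=-\tau\eta^A$, and clearly $\sigma\tau=0$. Therefore
\begin{equation}
\sigma\psi=-k\tau\eta^{(k)}\neq0,\qquad\sigma^2\psi=0,\qquad X(\sigma\eta^{(k)})=\big(1-\tfrac4k\big)\sigma\psi,
\end{equation}
while $X(\sigma^j\eta^{(k)})=0$ for $j\geq2$. Equation \eqref{rec} then gives $\phi_{\ell+1}=(g_0+g_1\sigma)\psi$, with
\begin{equation}
\Delta g_0=-f_0,\qquad k\Delta^2g_1=(k+2\ell)f_0+(4-k)\Delta f_1 .
\label{g}
\end{equation}
For $k=0$ it gives
\begin{equation}
\Delta^2\phi_{\ell+1}=-(2\ell f_0+4\Delta f_1)\,\tau .
\label{g0}
\end{equation}
In all five cases, $\phi_{\ell+1}$ is a polynomial in $\Delta$ if and only if
\begin{equation}
(k+2\ell)f_0(0)=0,\qquad (k+2\ell)f_0'(0)+(4-k)f_1(0)=0 .
\label{cond}
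\end{equation}

Suppose that $\lambda_2\geq\frac32$. By \eqref{R10} we have $\mu_1\leq\frac32$ in the odd part of $R$ and $\mu_1\leq2$ in the even part, so admissibility is automatic by fact (i). Then $\cK$ is isomorphic to the subspace of $\cK_0$ defined by \eqref{cond}. This removes one solution with $\rho=\frac k2$ and one with $\rho=\frac k2+1$, except that the first condition is empty when $k=\ell=0$. In the appendix we show that the same count holds for $\frac k2\leq\lambda_2\leq1$, apart from the case $k=\ell=\lambda_2=0$. We also show there that nothing is removed in that case, or when $\lambda_2<\frac k2$.

For $\lambda_2=\frac k2+i$, the weight $\lambda$ in the sector \eqref{sector} is $[\ell,i,0,0,0]+\varpi_k$. By \eqref{deg} the two missing solutions have ranks $\ell+i+k$ and $\ell+i+k+1$. They give the terms $\cZ_n$ and $\cZ_{n-1}$ in \eqref{main}. The exceptions give the last term and the extra singlet for $n=1$. This proves \eqref{main}.

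For low ranks, Weyl's dimension formula gives
\begin{equation}
\begin{array}{c|l|r|r|r}
n&\dim\cB_n&\dim\cZ_n&\dim V_{[0,n,0,0,0]}&\dim\cA_n\\ \hline
1&66+32&71&45&72\\
2&1638+1728+495&1968&770&2592\\
3&23100+36960+21021+4928+462&30605&7644&61542
\end{array}
\end{equation}
The first line is the super-Poincar\'e algebra together with the dilatation. At rank two the content is
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
w&2&\frac32&1&\frac12&0&-\frac12\\ \hline
&54&144&320+120+10&560+144+16&770+210+54+45+1&144
\end{array}
\end{equation}
The last multiplet has negative weight, so its non-zero elements are irreducible. This establishes (C).

The existence of these rank-two tensors can be checked without any of the preceding analysis. The Lorentz charges are $J^{ab}=x^ap^b-x^bp^a-\frac12\theta\Gamma^{abc}\theta\,p_c$. For a constant null vector $v$ and a constant spinor $\epsilon$ put
\begin{equation}
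K=\frac{(v_aJ^{ab})(v^cJ_{cb})\;\epsilon\slashed v\slashed p\theta}{v\cdot p}
=\big(x^2\,v\cdot p-2\,v\cdot x\;x\cdot p\big)\,\epsilon\slashed v\slashed p\theta+O(\theta^3).
\label{ex}
\end{equation}
At a generic point of the cone with $v\cdot p=0$, the spinor $\slashed v\slashed p\theta$ has only four independent components. The first two factors of the numerator there reduce to $\frac14\sum_i(\theta\Gamma^i\slashed v\slashed p\theta)^2$, summed over the six directions transverse to $v$ and $p$, and this is a quartic in those four components. The numerator is thus of degree five in four odd variables, so it vanishes. It follows that $K$ is a polynomial. It satisfies \eqref{sckt} because each factor does.

There are also even irreducible tensors which survive at $\theta=0$. Take $\phi=y\cdot(\Delta^2+s^2)y$ with $\lambda=(1,0,\ldots,0)$. Then $e^2\phi=-2\,u\cdot s^4u$, which vanishes because $\Lambda^8$ is a singlet. This defines a Lorentz vector of rank-three SCKTs with $w=-1$, whose leading term is $(x\cdot p)^2$ times a conformal boost.

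\section{Concluding remarks}

We have shown that three properties of a flat superspace with $D\geq3$ are equivalent: it is on Nahm's list, all of its SCKTs are reducible, and its algebra of SCKTs is finitely generated. The obstruction is the quartic $\tau$. When it is non-zero it removes the conformal boosts and the $S$-supersymmetries. Because it is nilpotent, however, it removes only a vanishing fraction of the candidates \eqref{B} at high rank. The superparticle in ten or eleven dimensions thus has, asymptotically, as many conserved charges as it would have if there were no obstruction.

For superspaces outside Nahm's list other than $D=10$, $N=1$, equation \eqref{nil} reduces each multiplicity to a finite problem in linear algebra, but we have not found a closed formula like \eqref{main}. We have also not considered non-conformal super Killing tensors, for which the question raised in \cite{HL} is a separate one. It would be interesting to know whether \eqref{ex} is the symbol of a symmetry operator of the ten-dimensional Maxwell multiplet, in the way that SCKTs determine symmetries of super-Laplacians in lower dimensions \cite{HL2}.

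\appendix
\section{Appendix: Low-lying representations in $D=10$}

Here we compare $\cK$ with $\cK_0$ in the sectors \eqref{sector} when $\lambda_2\leq1$. Since $\lambda$ is dominant and $\lambda_2-\frac k2$ is an integer, there are seven possibilities for $(k,\lambda_2)$.

\subsection*{$(k,\lambda_2)=(3,\frac12),\ (4,0),\ (4,1)$}

No charge in $R$ is less than $-2$, so $\phi_j=0$ for $j<\ell$. An element of $\cK_0$ is thus of the form $b^\ell\phi_\ell$. It vanishes by fact (ii), because $\lambda_2<\frac k2$. Since $\gr\cA\subset\cB$ we also have $\cK=0$, and nothing is removed.

\subsection*{$(k,\lambda_2)=(0,0),\ (0,1)$}

If $\ell=\lambda_2=0$, then $\phi$ is independent of $y$ and $\cK=\cK_0$. Otherwise put
\[
\phi^*=b^\ell\,u\cdot s^2y\quad(\lambda_2=1),\qquad \phi^*=b^{\ell-1}\,y\cdot s^2y\quad(\lambda_2=0).
\]
This is a polynomial with the required labels, and $\phi^*_{\ell+1}=u\cdot s^2u=-4\tau$. It is quartic in $\zeta$, so it does not contribute to $f_0$ or $f_1$. The highest charge in $R$ is $2$, and it is carried only by $\tau$. Every admissible $\phi$ is therefore uniquely the sum of an element of $\cK_0$ and a term $f(\Delta)\phi^*$. Equation \eqref{g0} determines $f$, so $\cK$ is again isomorphic to the subspace of $\cK_0$ defined by \eqref{cond}.

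For $\ell>0$ both conditions are non-trivial on $\cK_0$, which contains $a^{\lambda_2}b^\ell f_0(\Delta)$ for every $f_0$. For $\ell=0$, $\lambda_2=1$ the second is non-trivial, because $\cK_0$ contains $y\cdot su$. The count is therefore the same as for large $\lambda_2$.

\subsection*{$(k,\lambda_2)=(1,\frac12),\ (2,1)$}

Here the charges allow only $\phi=b^\ell(\phi_\ell+b\phi_{\ell+1})$, and $\phi$ is admissible exactly when the bracket is. To find the admissible combinations we need a Fierz identity. For $v\in W$ let $\Psi_v=(sv\cdot\Gamma)\zeta$. Since $\Lambda^3$ is the irreducible $56$, the tensor-spinor $s\otimes\zeta$ has only its gamma-traceless vector-spinor part. Thus
\begin{equation}
(v\cdot sv')\,\zeta=\tfrac16\big(\slashed v\Psi_{v'}-\slashed v'\Psi_v\big),
\label{fierz}
\end{equation}
where the coefficient $1/(8-2)$ is fixed by contracting with a gamma matrix.

The extensions \eqref{ext} of the $\eta^A$ with $\lambda_2=\frac12$ are the components of $\hat\eta=\frac12\slashed u\slashed y\zeta$. Let $L=(sy)\cdot\del_y$, which is an even derivation of $\cY$ commuting with $H$. Then $e\hat\eta=\frac12\slashed u\Psi_u$ and $L\hat\eta=\frac12\slashed u\Psi_y$. Putting $v=y$, $v'=u$ in \eqref{fierz} and multiplying by $\frac12\slashed u\slashed y$, we get
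\begin{equation}
a\,L\hat\eta=b\,e\hat\eta-3(y\cdot su)\,\hat\eta .
\end{equation}
The polynomial $L(\hat\eta^1\cdots\hat\eta^k)$ has $\lambda_2=\frac k2$, and its restriction to the line is therefore
\begin{equation}
b\psi-3k\,\sigma\eta^{(k)} .
\label{comb}
\end{equation}

We can now test admissibility in each $\Lambda^j$ separately. By fact (i) there is no restriction on the terms in $\Lambda^1$ and $\Lambda^7$ when $k=1$, or on those in $\Lambda^2$ and $\Lambda^6$ when $k=2$. In $\Lambda^{k+2}$ the available terms are $b\psi$ and $\sigma\eta^{(k)}$, and $b\psi$ alone is not admissible. For $k=1$ this follows from fact (ii). For $k=2$, admissibility would by \eqref{ext} make $\psi$ a highest-weight vector of $H$ with weight $(1,1,0,0)$, and there is none in $\Lambda^4$. So the admissible terms in $\Lambda^{k+2}$ are precisely the multiples of \eqref{comb}. For $k=1$ there remains $\Lambda^5$, which is isomorphic to $\Lambda^3$. Its admissible terms are therefore the multiples of $b\sigma\psi+\kappa\sigma^2\eta^{(1)}$, for some constant $\kappa\neq0$.

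In the notation of \eqref{sector} and \eqref{g}, admissibility thus amounts to
\begin{equation}
f_1=-3k\,g_0,\qquad\text{and in addition}\quad f_2=\kappa g_1\quad\text{if }k=1 .
\end{equation}
In $\cK_0$ we have $g_0=g_1=0$, so the free parameters are the polynomials $f_0$ and $f_{4-k}$. In $\cK$ the same two polynomials determine everything else, and \eqref{g} becomes
\begin{equation}
\Delta g_0=-f_0,\qquad k\Delta^2g_1=\big(k+2\ell+3k(4-k)\big)f_0 .
\end{equation}
The coefficient on the right is positive, so the only condition is that $\Delta^2$ divides $f_0$. Exactly one solution is removed at $\rho=\frac k2$ and one at $\rho=\frac k2+1$, as claimed.

\end{document}
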